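# A short proof that counting intersection types capture the probability of normalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The culminating theorem of *Curry and Howard Meet Borel*, by Antonelli, Dal Lago and Pistone, says that intersection types with counting quantifiers determine exactly the probabilities of head normalisation and of normalisation in the probabilistic event λ-calculus. We give a short, self-contained proof of both statements, in a slightly stronger form, for the original calculus and type system. The proof uses no confluence, standardisation, subject reduction or measure theory. It also avoids a subject expansion property that the original proof uses and that we show to be false.

## 1. Introduction

### Previous results

The Probabilistic Completeness theorem of [ADP, §6] states that, for every closed term $t$,

$$
\begin{aligned}
\mathrm{HNV}_\to(t)&=\sup\{q:\ \vdash t:\top\rightarrowtail \mathbf C^q\mathsf{hn}\},\\
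\mathrm{NF}_\to(t)&=\sup\{q:\ \vdash t:\top\rightarrowtail \mathbf C^q\mathsf{n}\}.
\end{aligned}\tag{$*$}
$$

The left sides are the probabilities of reaching a head normal form and a normal form. All references to [ADP] are to the arXiv version of March 2022.

The proof there (Appendices B.1, D and E.2) takes more than twenty-five lemmas, in addition to the confluence and termination theorems of Dal Lago, Guerrieri and Heijltjes [DGH]. Soundness uses reducibility predicates indexed by a type, a set of names, a real number and a subset of Cantor space. Completeness uses subject reduction, a canonical-form theorem for derivations, subject expansion, randomised trees and multi-contexts, and a generalised counting rule.

I know of no other proof of $(*)$. Heijltjes and Majury [HM] obtain lower bounds on the probability of head normalisation from a simple type system for this calculus. Dal Lago and Heijltjes [DH] extend that approach to iteration and leave intersection types to future work. Exact characterisations of termination probability for other calculi and type systems are due to Breuvart and Dal Lago [BD] and to Dal Lago, Faggian and Ronchi Della Rocca [DFR].

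### What is new

We prove that a bound $q$ is derivable if and only if a single finite reduction attains it. Taking suprema gives $(*)$. Three ideas make the proof short.

1. **The empty stack is a test at arrow types.** We interpret a type by a set of argument stacks and observe terms under every λ-prefix. We then never have to deduce the behaviour of $t$ from that of $tx$. Soundness only constructs reductions and never analyses a given one.
2. **Choices are resolved before typing.** This turns nine of the twelve permutative rules into identities. The Boolean constraints are restored at the end by one induction.
3. **One explicit type fits all branches of a reduct.** The rules for $\mathsf{hn}$ and $\mathsf n$ are then needed only at the last step. This matters because they break subject expansion (§6).

The general methods are classical: reducibility [T] in Krivine's formulation with stacks [K], and typing a normal form and expanding backwards [CDV]. Lemma 1 is a version of the projective reduction of [DGH]. Averaging rules for choice appear in [BD, DFR]. The safety condition, and the union of argument types in Lemma 6, come from [ADP].

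The Kripke semantics, the translation of proofs into terms and the call-by-value extension in [ADP] are separate from $(*)$ and are not treated here.

## 2. Definitions and statement

### Terms and reduction

Terms are given by

$$t::=x\mid\lambda x.t\mid tt\mid t\oplus_a^i t\mid\nu a.t,$$

where $a$ is a *name* and $i\in\mathbb N$. The generator $\nu a$ binds $a$. Substitution avoids the capture of both variables and names. A term is *name-closed* if it has no free names, and *closed* if it has no free variables either.

Write $\oplus$ for $\oplus_a^i$. Permutative reduction $\to_p$ is the closure under contexts of the following rules.

$$
\begin{array}{ll}
(\mathrm i)& t\oplus t\to t\\
(\mathrm c)& (t\oplus u)\oplus v\to t\oplus v,\qquad t\oplus(u\oplus v)\to t\oplus v\\
(\mathrm{lift})& F[t\oplus u]\to F[t]\oplus F[u]\\
(\neg\nu)& \nu a.t\to t\qquad(a\text{ not free in }t)\\
(\nu\lambda)& \lambda x.\nu a.t\to\nu a.\lambda x.t\\
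(\nu\mathrm f)& (\nu a.t)u\to\nu a.(tu)\qquad(a\text{ not free in }u)
\end{array}
$$

Here $F$ is one of six contexts: $\lambda x.[\,]$, $[\,]v$, $v[\,]$, $\nu b.[\,]$ with $b\ne a$, and $[\,]\oplus_b^jv$, $v\oplus_b^j[\,]$ with $(a,i)<(b,j)$. The last condition means that $\nu b$ lies in the scope of $\nu a$, or that $a=b$ and $i<j$.

Full reduction $\to$ is the union of $\to_p$ and β-reduction. Head reduction $\to_h$ consists of all $\to_p$ steps and the steps

$$R[\lambda\vec x.(\lambda y.t)u\,\vec u]\to R[\lambda\vec x.t[u/y]\,\vec u],$$

where $R::=[\,]\mid R\oplus_a^iu\mid t\oplus_a^iR\mid\nu a.R$.

### Probabilities

Fix $N$ larger than every index $i$ in the term or derivation under consideration. Reduction and substitution create no indices, so we consider only terms and formulas with indices below $N$. Sampling a name from Cantor space then amounts to choosing $\alpha\in\{0,1\}^N$ uniformly. We write $\mathbb E$ for the average over $\alpha$.

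A *valuation* $\omega$ assigns an element of $\{0,1\}^N$ to each name. The name-closed term $t^\omega$ is obtained by resolving every choice $\oplus_a^i$ with $a$ free: to the left if $\omega(a)_i=1$, and to the right otherwise. When $\nu a.t$ is name-closed, $t^\alpha$ denotes $t^\omega$ for any $\omega$ with $\omega(a)=\alpha$. For every term $t$,

$$(\nu a.t)^\omega=\nu a.r\quad\text{with}\quad r^\alpha=t^{\omega[a:=\alpha]}.\tag{1}$$

A *PNF* is a name-closed $\to_p$-normal term. If $\nu a.t$ is a PNF, then the parent within $t$ of an $a$-choice can only be another $a$-choice, since otherwise (lift) would apply. So $t$ is a tree of $a$-choices whose leaves are PNFs, and each $t^\alpha$ is one of these leaves.

In [ADP], a PNF $v$ has a distribution $\mathcal D_v$. It is $\mathbb E\,\mathcal D_{t^\alpha}$ if $v=\nu a.t$, and the point mass at $v$ otherwise. The number $\mathrm{HNV}(v)$ is the mass of the terms $\lambda\vec x.yu_1\dots u_k$. The number $\mathrm{NF}(v)$ is the same sum with each such term weighted by $\prod_i\mathrm{NF}(u_i)$. Equivalently, for $w\in\{\mathrm{HNV},\mathrm{NF}\}$,

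$$
w(\nu a.t)=\mathbb E\,w(t^\alpha),\qquad
w(\lambda\vec x.yu_1\dots u_k)=
\begin{cases}1&\text{if }w=\mathrm{HNV},\\ \prod_i w(u_i)&\text{if }w=\mathrm{NF},\end{cases}
$$

and $w=0$ on all other PNFs. With $v$ ranging over PNFs,

$$\mathrm{HNV}_\to(t)=\sup\{\mathrm{HNV}(v):t\to_h^*v\},\qquad \mathrm{NF}_\to(t)=\sup\{\mathrm{NF}(v):t\to^*v\}.$$

All suprema are taken in $[0,1]$.

### Types

Types are given by

$$A::=\mathbf C^q\sigma,\qquad \sigma::=o\mid\mathsf n\mid\mathsf{hn}\mid M\Rightarrow\sigma.$$

The *exponent* $q$ lies in $(0,1]\cap\mathbb Q$, and $M=[A_1,\dots,A_m]$ is a finite, possibly empty, set. The preorder $\preceq$ is defined inductively:

- each atom is below itself;
- $\mathbf C^q\sigma\preceq\mathbf C^p\tau$ if $q\ge p$ and $\sigma\preceq\tau$;
- $(M\Rightarrow\sigma)\preceq(M'\Rightarrow\tau)$ if $\sigma\preceq\tau$ and there is an injection $f:M\to M'$ with $f(A)\preceq A$ for all $A\in M$.

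Judgements have the form $\Gamma\vdash^Xt:\varphi\rightarrowtail A$. The context $\Gamma$ assigns sets $M$ to variables, and $\varphi$ is a Boolean formula in atoms $\mathsf x_a^i$. The finite set $X$ contains the free names of $t$ and $\varphi$. In the rules below, $\Gamma$ and $X$ are omitted when they do not change.

$$
\frac{A\in\Gamma(x)\qquad A\preceq B}{\Gamma\vdash x:\varphi\rightarrowtail B}\,(\mathrm{id})
\qquad
\frac{\{t:\varphi_j\rightarrowtail A\}_{j}\qquad\varphi\models\bigvee_j\varphi_j}{t:\varphi\rightarrowtail A}\,(\vee)
$$

$$
\frac{t:\psi\rightarrowtail A\qquad u:\psi'\rightarrowtail A\qquad\varphi\models(\mathsf x_a^i\wedge\psi)\vee(\neg\mathsf x_a^i\wedge\psi')}{t\oplus_a^iu:\varphi\rightarrowtail A}\,(\oplus)
$$

$$
\frac{\Gamma,x:M\vdash t:\varphi\rightarrowtail\mathbf C^q\sigma}{\Gamma\vdash\lambda x.t:\varphi\rightarrowtail\mathbf C^q(M\Rightarrow\sigma)}\,(\lambda)
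\qquad
\frac{t:\varphi\rightarrowtail\mathbf C^q(M\Rightarrow\sigma)\qquad\{u:\varphi\rightarrowtail A\}_{A\in M}}{tu:\varphi\rightarrowtail\mathbf C^q\sigma}\,(@)
$$

$$
\frac{\{\vdash^{X\cup\{a\}}t:\varphi\wedge\delta_j\rightarrowtail\mathbf C^{q_j}\sigma\}_j\qquad\mu(\delta_j)\ge p_j}{\vdash^X\nu a.t:\varphi\rightarrowtail\mathbf C^{\sum_jq_jp_j}\sigma}\,(\mu_\Sigma)
$$

$$
\frac{t:\varphi\rightarrowtail\mathbf C^q\sigma}{t:\varphi\rightarrowtail\mathbf C^q\mathsf{hn}}\,(\mathsf{hn})
\qquad
\frac{t:\varphi\rightarrowtail\mathbf C^q\sigma\qquad\sigma\text{ safe}}{t:\varphi\rightarrowtail\mathbf C^q\mathsf n}\,(\mathsf n)
$$

Rule $(\vee)$ may have no typing premises, so every term has every type under $\bot$. In $(\mu_\Sigma)$, the name $a$ does not occur in $\varphi$. The $\delta_j$ are pairwise incompatible formulas whose only name is $a$, and $\mu(\delta_j)$ is the proportion of $\alpha$ satisfying $\delta_j$.

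Let $\lceil M\rceil$ be the largest exponent of a member of $M$, with $\lceil[\,]\rceil=0$. A type $\mathbf C^q(M_1\Rightarrow\dots\Rightarrow M_k\Rightarrow g)$, with $g$ an atom, is *safe* if $g\ne\mathsf{hn}$, all members of all $M_i$ are safe, and $q\le\prod_i\lceil M_i\rceil$. In the words of [ADP], it is balanced and $\{[\,],\mathsf{hn}\}$-free.

**On reading the source.** We have corrected two misprints in the main text of [ADP], in both cases following its appendix. The contractum of $(t\oplus u)v$ is $tv\oplus uv$. The inequality in $\preceq$ is $q\ge p$; the reverse would be unsound.

Also, [ADP] defines balance for quantified types, while rule $(\mathsf n)$ applies it to an unquantified $\sigma$. We prove soundness for the most permissive reading: $\mathbf C^p\sigma$ is safe for some $p$. For completeness we use $(\mathsf n)$ only when $\mathbf C^1\sigma$ is safe and $o$ is the only atom in $\sigma$. The theorem therefore holds under every reading between these two.

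### The theorem

> **Theorem.** Let $t$ be closed and let $q\in(0,1]\cap\mathbb Q$.
>
> 1. $\vdash t:\top\rightarrowtail\mathbf C^q\mathsf{hn}$ if and only if $t\to_h^*v$ for some PNF $v$ with $\mathrm{HNV}(v)\ge q$.
> 2. $\vdash t:\top\rightarrowtail\mathbf C^q\mathsf n$ if and only if $t\to^*v$ for some PNF $v$ with $\mathrm{NF}(v)\ge q$.
>
> In particular, both equalities $(*)$ hold.

We prove the two parts together. In *head mode*, $(\leadsto,w)$ stands for $(\to_h,\mathrm{HNV})$. In *full mode*, it stands for $(\to,\mathrm{NF})$. Both relations are closed under the contexts $R$.

## 3. Constructing reductions

**Lemma 1.** Let $\nu a.t$ be name-closed, and suppose that $t^\alpha\leadsto^*v_\alpha$ with $v_\alpha$ a PNF, for every $\alpha$. Then $\nu a.t\leadsto^*v$ for a PNF $v$ with $w(v)\ge\mathbb E\,w(v_\alpha)$. The same holds with $\to_p$ in place of $\leadsto$.

*Proof.* We first bring the $a$-choices of $t$, if there are any, to the top. Let $\oplus$ be $\oplus_a^i$ for the least $i$ such that $\oplus_a^i$ occurs in $t$. For a subterm $s$, let $s_1$ and $s_0$ result from resolving every $\oplus$ to the left and to the right, respectively.

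By induction, every subterm $s$ containing $\oplus$ reduces in place to $s_1\oplus s_0$. First reduce the immediate subterms of $s$ that contain $\oplus$. If the root of $s$ is $\oplus$, finish with (c). Otherwise use (lift), which is allowed because every other label in $t$ exceeds $(a,i)$. When both arguments of a binary constructor $\circ$ contain $\oplus$, three lifts and two cancellations give

$$(r_1\oplus r_0)\circ(u_1\oplus u_0)\to_p^*(r_1\circ u_1)\oplus(r_0\circ u_0).$$

Repeating this in $t_1$ and $t_0$ gives $\nu a.t\to_p^*\nu a.T$. Here $T$ is a tree of $a$-choices, its indices increase strictly along branches, its leaves are the terms $t^\alpha$, and $T^\alpha=t^\alpha$.

Now reduce each leaf $\ell$ to a $v_\alpha$ with $w(v_\alpha)$ largest among those $\alpha$ with $t^\alpha=\ell$. The resulting tree $T'$ satisfies $w(T'^\alpha)\ge w(v_\alpha)$ for all $\alpha$.

The leaves of $T'$ are PNFs and its indices still increase. So the only possible permutative redexes in $\nu a.T'$ are (i) in the tree and $(\neg\nu)$ at the root. Rule (i) shrinks the tree, keeps its indices increasing and preserves every $T'^\alpha$. Apply it exhaustively, and apply $(\neg\nu)$ if a single leaf remains. The result is a PNF $v$ with $w(v)=\mathbb E\,w(T'^\alpha)$. ∎

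For name-closed $t$ and $q\in[0,1]$, write $t\Downarrow q$ if

> for every list of variables $\vec x$, possibly empty, $\lambda\vec x.t\leadsto^*v$ for some PNF $v$ with $w(v)\ge q$.

The prefix may bind free variables of $t$. The property is preserved when $q$ is lowered.

A *stack* $\pi$ is a finite list of name-closed terms, and $t\pi$ is $t$ applied to them in order. The empty stack is $\varepsilon$.

**Lemma 2.** The following hold for name-closed terms.

- (a) Every $t$ reduces to a PNF by $\to_p$. Hence $t\Downarrow0$.
- (b) If $t[u/x]\pi\Downarrow q$, then $(\lambda x.t)u\pi\Downarrow q$.
- (c) If $t\Downarrow q$, then $\lambda x.t\Downarrow q$.
- (d) If $t^\alpha\pi\Downarrow q_\alpha$ for all $\alpha$, then $(\nu a.t)\pi\Downarrow\mathbb E\,q_\alpha$.
- (e) In head mode, $yu_1\dots u_k\Downarrow1$. In full mode, if $u_i\Downarrow q_i$ for all $i$, then $yu_1\dots u_k\Downarrow\prod_iq_i$.

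*Proof.* (a) Use induction on size. A name-closed term has the form $H[x]$ or $H[\nu a.r]$, where $H::=[\,]\mid\lambda y.H\mid Hu$ and the arguments $u$ are name-closed.

In the first case, reduce the arguments to PNFs. None of them begins with a choice, so the result is a PNF. In the second case, $H[\nu a.r]\to_p^*\nu a.H[r]$. Each $H[r^\alpha]$ is smaller than the original term, so Lemma 1 applies.

(b) Under any prefix $\lambda\vec x$, this is a head step.

(c) This is immediate from the definition.

(d) We have $\lambda\vec x.(\nu a.t)\pi\to_p^*\nu a.\lambda\vec x.t\pi$. Apply Lemma 1.

(e) Reduce the arguments, using (a) in head mode and the hypotheses in full mode. ∎

## 4. Soundness

By induction on types, we define a set of stacks $S(\sigma)$ and a relation $t\Vdash A$ ("$t$ realises $A$") on name-closed terms. We write $t\Vdash M$ if $t$ realises every member of $M$.

- $t\Vdash\mathbf C^q\sigma$ if $t\pi\Downarrow q$ for all $\pi\in S(\sigma)$.
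- $S(o)=S(\mathsf n)=\{\varepsilon\}$. The set $S(\mathsf{hn})$ is $\{\varepsilon\}$ in head mode and empty in full mode.
- $S(M\Rightarrow\sigma)$ consists of the stacks $u\pi$ with $u\Vdash M$ and $\pi\in S(\sigma)$, together with $\varepsilon$ if $\varepsilon\in S(\sigma)$ and every variable realises $M$.

**Lemma 3.**

- (a) If $A\preceq B$ and $t\Vdash A$, then $t\Vdash B$.
- (b) Let $\mathbf C^q\sigma$ be any type in head mode, or a safe type in full mode. Then $\varepsilon\in S(\sigma)$, and every variable realises $\mathbf C^q\sigma$.

*Proof.* (a) Use induction on $\preceq$, proving at the same time that $\sigma\preceq\tau$ implies $S(\tau)\subseteq S(\sigma)$. Atoms and quantifiers are immediate. For $(M\Rightarrow\sigma)\preceq(M'\Rightarrow\tau)$, induction gives $S(\tau)\subseteq S(\sigma)$ and shows that every realiser of $M'$ realises $M$. Hence both kinds of stack in $S(M'\Rightarrow\tau)$ belong to $S(M\Rightarrow\sigma)$.

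(b) In head mode, variables realise every type by Lemma 2(e). So $\varepsilon\in S(\sigma)$ by induction on $\sigma$.

In full mode, use induction on the safe type, and write $\sigma=M_1\Rightarrow\dots\Rightarrow M_k\Rightarrow g$. By induction, variables realise every $M_i$. Since $\varepsilon\in S(g)$, we get $\varepsilon\in S(\sigma)$.

Every stack in $S(\sigma)$ has the form $u_1\dots u_j$ with $j\le k$ and $u_i\Vdash M_i$. Choose a member $\mathbf C^{\lceil M_i\rceil}\rho$ of $M_i$. By induction $\varepsilon\in S(\rho)$, so $u_i\Downarrow\lceil M_i\rceil$. Lemma 2(e) gives $yu_1\dots u_j\Downarrow\prod_{i\le j}\lceil M_i\rceil$, and this product is at least $q$ by safety. ∎

**Lemma 4.** Suppose $\Gamma\vdash^Xt:\varphi\rightarrowtail A$ and $\omega\models\varphi$. Let $\theta$ substitute a realiser of $\Gamma(x)$ for each variable $x$ declared in $\Gamma$. Then $t^\omega\theta\Vdash A$.

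*Proof.* Use induction on the derivation.

*Rule* (id). Apply Lemma 3(a).

*Rules* $(\vee)$ *and* $(\oplus)$. Use a premise whose formula $\omega$ satisfies. For $(\oplus)$, take the premise for the branch that $\omega$ selects.

*Rules* $(\mathsf{hn})$ *and* $(\mathsf n)$. We have $S(\mathsf{hn})\subseteq S(\sigma)$ for all $\sigma$, and $S(\mathsf n)\subseteq S(\sigma)$ for safe $\sigma$. This follows from Lemma 3(b) and, in full mode, from $S(\mathsf{hn})=\emptyset$.

*Rule* $(@)$. By induction $u^\omega\theta\Vdash M$. So for $\pi\in S(\sigma)$, the stack $(u^\omega\theta)\pi$ lies in $S(M\Rightarrow\sigma)$. Apply the induction hypothesis for the function.

*Rule* $(\lambda)$. Write $(\lambda x.t)^\omega\theta=\lambda y.r$ with $y$ fresh. By induction, $r[u/y]\Vdash\mathbf C^q\sigma$ whenever $u\Vdash M$. For a stack $u\pi\in S(M\Rightarrow\sigma)$, Lemma 2(b) gives $(\lambda y.r)u\pi\Downarrow q$. If $\varepsilon\in S(M\Rightarrow\sigma)$, then $y\Vdash M$ and $\varepsilon\in S(\sigma)$. Hence $r\Downarrow q$, and Lemma 2(c) gives $\lambda y.r\Downarrow q$.

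*Rule* $(\mu_\Sigma)$. By (1), $(\nu a.t)^\omega\theta=\nu a.r$ with $r^\alpha=t^{\omega[a:=\alpha]}\theta$. Put $q_\alpha=q_j$ if $\alpha\models\delta_j$, and $q_\alpha=0$ if $\alpha$ satisfies no $\delta_j$. Let $\pi\in S(\sigma)$. Since $a$ does not occur in $\varphi$, induction and Lemma 2(a) give $r^\alpha\pi\Downarrow q_\alpha$ for all $\alpha$. Conclude by Lemma 2(d), because

$$\mathbb E\,q_\alpha=\sum_jq_j\,\mu(\delta_j)\ge\sum_jq_jp_j.\qquad∎$$

**Proof of "only if".** By Lemma 4, $t$ realises $\mathbf C^q\mathsf{hn}$ in head mode, or $\mathbf C^q\mathsf n$ in full mode. Testing with the empty stack gives $t\Downarrow q$. The empty prefix gives the required reduction. ∎

## 5. Completeness

We use an auxiliary judgement $\Gamma\rhd t:A$ on name-closed terms. It has no Boolean formulas and no rules $(\mathsf{hn})$ or $(\mathsf n)$. The outermost exponent of $A$ may be $0$, but contexts and sets $M$ contain only ordinary types. We write $\Gamma\rhd u:M$ if $\Gamma\rhd u:A$ for all $A\in M$.

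$$
\frac{}{\Gamma\rhd t:\mathbf C^0\sigma}
\qquad
\frac{A\in\Gamma(x)\qquad A\preceq B}{\Gamma\rhd x:B}
\qquad
\frac{\Gamma\rhd t^\alpha:\mathbf C^{q_\alpha}\sigma\ \text{ for all }\alpha}{\Gamma\rhd\nu a.t:\mathbf C^{\mathbb Eq_\alpha}\sigma}
$$

$$
\frac{\Gamma,x:M\rhd t:\mathbf C^q\sigma}{\Gamma\rhd\lambda x.t:\mathbf C^q(M\Rightarrow\sigma)}
\qquad
\frac{\Gamma\rhd t:\mathbf C^q(M\Rightarrow\sigma)\qquad\Gamma\rhd u:M}{\Gamma\rhd tu:\mathbf C^q\sigma}
$$

When the exponent is positive, the term determines the last rule.

**Lemma 5.**

- (a) Suppose $\Gamma\rhd t:\mathbf C^q\sigma$, where $\sigma=M_1\Rightarrow\dots\Rightarrow M_k\Rightarrow g$. Let $q'\le q$, let $\sigma'$ result from enlarging the sets $M_i$, and let $\Gamma'(y)\supseteq\Gamma(y)$ for every free variable $y$ of $t$ declared in $\Gamma$. Then $\Gamma'\rhd t:\mathbf C^{q'}\sigma'$.
- (b) If $r,u$ are name-closed and $\Gamma\rhd r[u/x]:A$, then there is an $M$ with $\Gamma,x:M\rhd r:A$ and $\Gamma\rhd u:M$.

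*Proof.* (a) Use induction on the derivation; the case $q'=0$ is trivial. For a variable, use $\mathbf C^q\sigma\preceq\mathbf C^{q'}\sigma'$ and transitivity. For an abstraction, enlarging $M_1$ enlarges the context of the premise. For an application, keep the types of the argument unchanged. For a generator, multiply every $q_\alpha$ by $q'/q$.

(b) Use induction on the size of $r$. If the exponent is $0$, or $r$ is a variable other than $x$, take $M=[\,]$. Otherwise, if $r=x$, take $M=[A]$.

In the remaining cases, $r$ and $r[u/x]$ have the same outer constructor. Apply the induction hypothesis to each premise of the last rule, let $M$ be the union of the finitely many sets obtained, and reapply the rule using (a). For $r=\nu a.t$, this uses $(t[u/x])^\alpha=t^\alpha[u/x]$. For $r=\lambda y.t$, choose $y$ fresh, so that (a) removes it from the context of $u$. ∎

**Lemma 6 (expansion).** If $t$ is name-closed, $t\to t'$ and $\Gamma\rhd t':A$, then $\Gamma\rhd t:A$.

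*Proof.* For arbitrary terms, write $t\sqsupseteq t'$ if, for every $\omega$, each typing $(\Gamma,A)$ of $t'^\omega$ is a typing of $t^\omega$. Every term constructor preserves this relation. For a choice, this holds because $\omega$ selects one branch. For the other constructors, it follows from the rules and (1).

It therefore suffices to prove $t\sqsupseteq t'$ for a redex $t$ and its contractum $t'$. For (i), (c) and (lift), we have $t^\omega=t'^\omega$. For the other four rules, $t^\omega\to t'^\omega$ is an instance of the same rule. So we may assume that both sides are name-closed and that the contractum has type $\mathbf C^q\sigma$ with $q>0$.

*Rule* β. Apply Lemma 5(b), then the rules for abstraction and application.

*Rule* $(\neg\nu)$. Take $q_\alpha=q$ for all $\alpha$.

*Rule* $(\nu\lambda)$. The contractum is $\nu a.\lambda x.r$. We have $\Gamma\rhd\lambda x.r^\alpha:\mathbf C^{q_\alpha}\sigma$ with $\mathbb Eq_\alpha=q$. Some $q_\alpha$ is positive, so $\sigma=M\Rightarrow\tau$. Then $\Gamma,x:M\rhd r^\alpha:\mathbf C^{q_\alpha}\tau$ for all $\alpha$. Apply the generator rule and then the abstraction rule.

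*Rule* $(\nu\mathrm f)$. The contractum is $\nu a.(ru)$. We have $\Gamma\rhd r^\alpha u:\mathbf C^{q_\alpha}\sigma$ with $\mathbb Eq_\alpha=q$. Whenever $q_\alpha>0$, there is an $M_\alpha$ with

$$\Gamma\rhd r^\alpha:\mathbf C^{q_\alpha}(M_\alpha\Rightarrow\sigma)\qquad\text{and}\qquad\Gamma\rhd u:M_\alpha.$$

Let $M$ be the union of these sets. By Lemma 5(a), $\Gamma\rhd r^\alpha:\mathbf C^{q_\alpha}(M\Rightarrow\sigma)$ for all $\alpha$. Hence $\Gamma\rhd\nu a.r:\mathbf C^q(M\Rightarrow\sigma)$. Since $\Gamma\rhd u:M$, the application rule finishes the proof. ∎

**Lemma 7 (one type for all branches).** For every closed PNF $v$ there is a $\tau$, whose only atom is $o$, such that $\rhd\,v:\mathbf C^{w(v)}\tau$. In full mode, $\mathbf C^1\tau$ is safe.

*Proof.* Let $K$ be the size of $v$. Let $Q$ consist of $1$ and the finitely many positive values of $w$ on name-closed subterms of $v$. By recursion on $d$, define types $\tau_d$ and finite sets $U_d$:

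$$\tau_0=o,\qquad\tau_{d+1}=U_d\Rightarrow\tau_d,$$

$$U_d=\big\{\,\mathbf C^{q_1\cdots q_k}\big(L_e(q_1)\Rightarrow\dots\Rightarrow L_e(q_k)\Rightarrow\tau_e\big)\ :\ e\le d,\ \ 0\le k\le K,\ \ q_i\in Q\,\big\}.$$

The exponent is the product of the $q_i$. The set $L_e(q)$ is $[\,]$ in head mode and $[\mathbf C^q\tau_e]$ in full mode. The sets $U_d$ increase with $d$. They all contain $\mathbf C^1o$, so $\lceil U_d\rceil=1$.

In full mode, $\mathbf C^1\tau_d$ and all members of $U_d$ are safe, by induction on $d$. Indeed, $\tau_d=U_{d-1}\Rightarrow\dots\Rightarrow U_0\Rightarrow o$, so $\mathbf C^q\tau_d$ is safe for every $q$. For the displayed member of $U_d$, the values $\lceil\cdot\rceil$ of the argument sets are $q_1,\dots,q_k,1,\dots,1$, and their product is its exponent.

*Claim.* Let $r$ be a name-closed subterm of $v$ with at most $d$ abstractions. If $\Gamma(y)\supseteq U_d$ for every free variable $y$ of $r$, then $\Gamma\rhd r:\mathbf C^{w(r)}\tau_d$.

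We prove this by induction on $r$, which is itself a PNF. If $w(r)=0$ there is nothing to prove. Otherwise there are three cases.

- **$r=\nu a.t$.** Each $t^\alpha$ is a proper name-closed subterm. Apply the induction hypothesis and the generator rule.
- **$r=\lambda x.t$.** Here $d\ge1$ and $w(t)=w(r)$. By induction, $\Gamma,x:U_{d-1}\rhd t:\mathbf C^{w(r)}\tau_{d-1}$. Apply the abstraction rule.
- **$r=yu_1\dots u_k$.** Put $q_i=1$ in head mode and $q_i=w(u_i)$ in full mode, so that $q_i\in Q$ and $w(r)=q_1\cdots q_k$. We have $\Gamma\rhd u_i:L_d(q_i)$, vacuously in head mode and by induction in full mode. Give $y$ the corresponding member of $U_d$, with $e=d$, and use the application rule $k$ times.

The lemma follows with $r=v$ and $\tau=\tau_K$. ∎

It remains to restore the Boolean formulas. For a finite set $X$ of names, let $\chi_\omega^X$ be the conjunction of the literals true under $\omega$ over the atoms $\mathsf x_a^i$ with $a\in X$ and $i<N$. In particular $\chi^\emptyset_\omega=\top$. Equivalent formulas are interchangeable in judgements, by $(\vee)$.

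**Lemma 8.** Let $X$ contain the free names of $t$. If $\Gamma\rhd t^\omega:A$ with positive exponent, then $\Gamma\vdash^Xt:\chi_\omega^X\rightarrowtail A$.

*Proof.* Use induction on $t$. Variables, abstractions and applications are handled directly by (id), $(\lambda)$ and $(@)$.

For a choice, induction types the branch selected by $\omega$ under $\chi_\omega^X$. Type the other branch under $\bot$ and apply $(\oplus)$.

For $t=\nu a.r$ with $a\notin X$, write $A=\mathbf C^q\sigma$. By (1), we have $\Gamma\rhd r^{\omega[a:=\alpha]}:\mathbf C^{q_\alpha}\sigma$ with $\mathbb Eq_\alpha=q$. Let $\delta_\alpha$ be the conjunction of literals stating that $a$ has value $\alpha$. Whenever $q_\alpha>0$, induction gives

$$\Gamma\vdash^{X\cup\{a\}}r:\chi_\omega^X\wedge\delta_\alpha\rightarrowtail\mathbf C^{q_\alpha}\sigma.$$

The $\delta_\alpha$ are pairwise incompatible and $\mu(\delta_\alpha)=2^{-N}$. Rule $(\mu_\Sigma)$ therefore gives the exponent $\sum_\alpha2^{-N}q_\alpha=q$. ∎

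**Proof of "if".** Suppose $t\leadsto^*v$ with $w(v)\ge q$. The PNF $v$ is closed, so Lemmas 7 and 5(a) give $\rhd\,v:\mathbf C^q\tau$. Lemma 6 gives $\rhd\,t:\mathbf C^q\tau$, and Lemma 8 gives $\vdash t:\top\rightarrowtail\mathbf C^q\tau$. In head mode, finish with $(\mathsf{hn})$. In full mode, $\mathbf C^1\tau$ is safe, so finish with $(\mathsf n)$.

This proves both equivalences. Taking suprema over rational $q$ gives $(*)$. ∎

## 6. Two remarks

**The bounds for simple types follow.** The system $\mathbf C\lambda_\to$ of [ADP] embeds in the system above by using singleton sets $M$. Suppose a closed term $t$ has type $\mathbf C^q\sigma$ there under $\top$. Appending $(\mathsf{hn})$ gives $\mathrm{HNV}_\to(t)\ge q$. If $\sigma$ is balanced, appending $(\mathsf n)$ gives $\mathrm{NF}_\to(t)\ge q$. These are the two soundness statements for $\mathbf C\lambda_\to$ in [ADP, §6].

**Why $(\mathsf{hn})$ and $(\mathsf n)$ are kept for last.** The completeness proof of [ADP] applies $(\mathsf{hn})$ at the leaves of a reduct and then invokes subject expansion for the whole system. That property fails. Take

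$$\Gamma=x:[\mathbf C^1([\,]\Rightarrow o)],\ \ y:[\mathbf C^1([\,]\Rightarrow\mathsf n)]$$

and the step

$$(\nu a.\,x\oplus_a^0y)\,x\ \to_p\ \nu a.\big((x\oplus_a^0y)\,x\big).$$

The right side has type $\mathbf C^1\mathsf{hn}$ under $\top$. To see this, use $(\oplus)$, $(@)$ and $(\mathsf{hn})$ under each of $\mathsf x_a^0$ and $\neg\mathsf x_a^0$, and add the results by $(\mu_\Sigma)$.

The left side does not have this type. Rules $(\vee)$, $(\mathsf{hn})$ and $(\mathsf n)$ preserve exponents, and the last two never conclude an arrow type. So a derivation would have to give $\nu a.\,x\oplus_a^0y$ a type $\mathbf C^1(M\Rightarrow\sigma)$ by $(\mu_\Sigma)$, under a satisfiable formula. The exponent $1$ forces the $\delta_j$ to cover both outcomes of the choice. Both $x$ and $y$ would then receive $M\Rightarrow\sigma$ by (id). This requires $o\preceq\sigma$ and $\mathsf n\preceq\sigma$, which is impossible.

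Lemma 7 removes the need for this property, since it types all branches alike without using either rule.
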